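\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\def\cM{{\mathcal M}}
\def\cE{{\mathcal E}}
\def\cD{{\mathcal D}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bE{{\mathbb E}}
\def\one{{\mathbf 1}}
\let\ep=\varepsilon

\begin{document}

\title[Strong convergence of $\ep$-geodesics]{Strong convergence of $\ep$-geodesics and\\ the second variation of Mabuchi energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Berman and Berndtsson \cite{BB} proved that the Mabuchi functional $\cM$ is convex along the weak geodesic joining two K\"ahler metrics, and a second proof was given by Chen, Li and P\u aun \cite{CLP}. Neither proof uses the smooth \emph{$\ep$-geodesics} through which the weak geodesic is constructed in \cite{Chen}. The obstacle is isolated in \cite{CLP}. The fiberwise volume forms of the $\ep$-geodesics are only known to converge weakly, so they might oscillate, and some entropy might be lost in the limit. It is conjectured there (Section 5.2) that they converge almost everywhere.

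In this article we prove that there is no oscillation. \emph{For arbitrary K\"ahler endpoints, the fiberwise volume forms of the $\ep$-geodesics converge to those of the weak geodesic in $L^p$ for every $p<\infty$, uniformly in time.} In particular they converge almost everywhere on every fiber along a subsequence. It follows that the Mabuchi energy of the $\ep$-geodesics converges uniformly to that of the weak geodesic. We also obtain an exact formula for the second derivative of $\cM$ along the weak geodesic, as the limit of a sum of two squares.

These statements come from a second order stability theorem for the homogeneous complex Monge-Amp\`ere equation in dimension $N$. It says that the $(N-1)$-st power of the complex Hessian converges strongly under elliptic regularization. The theorem applies also to the classical Dirichlet problem in a strictly pseudoconvex domain, and in dimension two it gives convergence in $W^{2,p}$.

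Strong convergence of the volume forms was known when $\cM$ is affine along the geodesic, by work of Long Li \cite{Li}. A related statement for minimizers of $\cM$ is in \cite[Section 6]{CT}. For the real Monge-Amp\`ere equation, second order stability is due to De Philippis and Figalli \cite{DF}, for densities bounded away from zero and infinity. In our situation the density tends to zero. The real Hessians are uniformly bounded \cite{CTW}, but the limit need not be $C^2$ \cite{DL}, and its fiberwise volume form can vanish on an open set (\cite{RWN} over the disc, \cite{XY} for geodesics).

That degenerate set is the main difficulty. We show that it has no influence on the rest of the manifold, to first order in $\ep$. Divided by $\ep$, the regularized K\"ahler metrics have bounded Ricci curvature, and their Brownian paths issued from the degenerate set almost never reach the non-degenerate one. The proof of this fact borrows an idea from the study of planar harmonic measure by Jones and Wolff \cite{JW}, namely the subharmonicity of the logarithm of the gradient of a Green function. This property fails in higher dimension, but the K\"ahler condition makes the error integrable.

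Section 2 fixes the setting. In Section 3 we state the results and prove two inequalities which suffice when the degenerate set is negligible. Section 4 contains the study of the rescaled metrics, and Section 5 the proof of the stability theorem. The Mabuchi functional is treated in Section 6.

\section{Geodesics and their regularization}

We write $dd^c=\sqrt{-1}\partial\bar\partial$. Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\geq1$, and let $v_0,v_1$ be smooth K\"ahler potentials. The $\ep$-geodesic joining them is the smooth path $(v^\ep_t)_{0\leq t\leq1}$ with these endpoints such that $\omega_{\ep,t}:=\omega+dd^cv^\ep_t>0$ and
\begin{equation}\label{epsgeo}
\big(\ddot v^\ep_t-|\partial\dot v^\ep_t|^2_{\omega_{\ep,t}}\big)\,\omega_{\ep,t}^n=\ep\,\omega^n .
\end{equation}
As $\ep\to0$ it converges uniformly to the weak geodesic $(v_t)$. The forms $\omega_t:=\omega+dd^cv_t$ have bounded coefficients \cite{Chen,Blocki}.

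We will work in the following framework. Let $Z$ be a compact connected complex manifold of dimension $N=n+1\geq2$, with smooth non-empty boundary. Let $\Omega$ be a K\"ahler form and $dV$ a smooth positive volume form on $Z$, and put $\Omega_\psi:=\Omega+dd^c\psi$. For each smooth positive volume form $\mu\leq\Omega^N$ there is a unique $\psi\in C^\infty(Z)$ such that
\[
\Omega_\psi>0,\qquad \Omega_\psi^N=\mu,\qquad \psi|_{\partial Z}=0,
\]
and $\psi$ decreases when $\mu$ increases, cf. \cite{Guan,Bou}. For small $\ep>0$, let $\varphi_\ep$ be the solution for $\mu=\ep\,dV$, and let $\Omega_\ep:=\Omega_{\varphi_\ep}$. We make two assumptions.

\begin{enumerate}
\item[(a)] There are a holomorphic map $\pi$ from $Z$ to a K\"ahler manifold $(Y,\gamma_Y)$ and a function $h\in C^\infty(Z)$, positive in the interior and zero on $\partial Z$, such that
\[
-dd^ch=\gamma:=\pi^*\gamma_Y .
\]
\item[(b)] We have $\Omega_\ep\leq C\Omega$, with $C$ independent of $\ep$.
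\end{enumerate}

By (b), the functions $\varphi_\ep$ are bounded in $W^{2,p}(Z)$ for all $p<\infty$. They increase uniformly to a function $\varphi$ such that $0\leq\Omega_\varphi\leq C\Omega$. By the continuity theorem of \cite{BT}, each power $\Omega_\ep^k$ converges to $\Omega_\varphi^k$ weakly-$*$ in $L^\infty$. In particular $\Omega_\varphi^N=0$ almost everywhere.

\medskip
\noindent\emph{Geodesics.} Take $Z=X\times\Sigma$, where $\Sigma=\{0\leq t\leq1\}\subset\bC/\sqrt{-1}\,\mathbb Z$ and $t$ is the real part of the coordinate $\tau$. Put
\[
h=\tfrac12t(1-t),\qquad \gamma=\tfrac14\sqrt{-1}\,d\tau\wedge d\bar\tau,\qquad dV=N\gamma\wedge\omega^n .
\]
Let $\underline v=(1-t)v_0+tv_1-Ah$, with $A$ so large that $\Omega:=\omega+dd^c\underline v$ is K\"ahler. Then $\varphi_\ep=v^\ep-\underline v$, and (b) is the estimate of \cite{Chen,Blocki}.

\medskip
\noindent\emph{Domains.} Let $Z=\{r\leq0\}\subset\bC^N$ be a smooth bounded domain with a strictly plurisubharmonic defining function $r$. Given smooth boundary data, extended to $b\in C^\infty(Z)$, take $\Omega=dd^c(b+Ar)$, $h=-r$, $\pi={\rm id}$ and the Lebesgue measure. Then $b+Ar+\varphi$ is the maximal plurisubharmonic function with boundary values $b$, and (b) is Krylov's estimate \cite{Krylov}.

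\medskip
From now on $\ep$ is small, $C$ and $c$ denote positive constants independent of $\ep$, and integrals of functions on $Z$ are taken with respect to $dV$.

\section{What has to be shown}

Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(a)} and {\rm(b)}, and let $p<\infty$. As $\ep\to0$ we have
\[
\Omega_\ep^{N-1}\longrightarrow\Omega_\varphi^{N-1}\quad\text{in }L^p(Z).
\]
Moreover, $\Omega_\ep\to\Omega_\varphi$ in $L^p$ on the set where $\Omega_\varphi$ has rank $N-1$.
\end{theorem}

To state its consequences for geodesics, put $f_\ep:=\log(\omega_{\ep,t}^n/\omega^n)$, let $\cD=\bar\partial\nabla^{1,0}$, and consider the non-negative function
\begin{equation}\label{Qdef}
Q_\ep(t):=\int_X|\cD\dot v^\ep_t|^2\,\omega_{\ep,t}^n+\ep\int_X|\partial f_\ep|^2\,\omega^n .
\end{equation}
The operator $\cD$ and the norms are those of $\omega_{\ep,t}$.

\begin{theorem}\label{geod}
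Let $v_0,v_1$ be any two smooth K\"ahler potentials, and let $p<\infty$. The following assertions hold as $\ep\to0$.
\begin{enumerate}
\item[(1)] $\displaystyle\sup_{0\leq t\leq1}\Big\|\frac{\omega_{\ep,t}^n}{\omega^n}-\frac{\omega_t^n}{\omega^n}\Big\|_{L^p(X)}\to0$.
\smallskip
\item[(2)] $\cM(v^\ep_t)\to\cM(v_t)$ uniformly on $[0,1]$.
\smallskip
\item[(3)] $\frac{d^2}{dt^2}\cM(v^\ep_t)-Q_\ep\to0$ in $L^p(0,1)$. Consequently,
\[
\frac{d^2}{dt^2}\cM(v_t)=\lim_{\ep\to0}Q_\ep
\]
as measures on $(0,1)$.
\end{enumerate}
\end{theorem}

Define uniformly bounded non-negative functions $\rho_\ep$ and $\rho$ by
\[
\rho_\ep\,dV=N\gamma\wedge\Omega_\ep^n,\qquad \rho\,dV=N\gamma\wedge\Omega_\varphi^n,
\]
and let $P:=\{\rho>0\}$. For geodesics, these are the densities which appear in Theorem \ref{geod}(1). We know that $\rho_\ep\to\rho$ weakly. Since $\rho_\ep\geq0$, this gives
\begin{equation}\label{offP}
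\rho_\ep\to0\quad\text{in }L^1(Z\setminus P).
\end{equation}
The issue is the convergence on $P$. Note that $\rho_\ep>0$ on $P$, because $\gamma\neq0$ there. We set $\rho/\rho_\ep=0$ outside $P$, and
\[
u_\ep:=\ep^{-1}(\varphi-\varphi_\ep)\geq0 .
\]

\begin{lemma}\label{two}
{\rm(i)} If $\psi\in C^\infty(Z)$ vanishes on $\partial Z$ and $\Omega_\psi\geq0$, then
\[
\int_Z(\varphi-\psi)\rho\leq\int_Zh\,\Omega_\psi^N .
\]
{\rm(ii)} If $\Theta$ is a smooth, concave, increasing function on $[0,\infty)$ with $\Theta(0)=0$, then
\[
\int_Zh\,\Theta'(u_\ep)\frac{\rho}{\rho_\ep}\leq\int_Z\Theta(u_\ep)\rho .
\]
\end{lemma}

\begin{proof}
In both cases we first replace $\varphi$ by the smooth function $\varphi_\delta$, and then let $\delta\to0$. There are no boundary terms in the integrations by parts, since both functions involved vanish on $\partial Z$.

(i) Let $U=\varphi_\delta-\psi$ and $e_j=\int_ZU\gamma\wedge\Omega_\delta^j\wedge\Omega_\psi^{n-j}$ for $0\leq j\leq n$. We have
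\[
e_j-e_{j+1}=\int_Z\sqrt{-1}\,\partial U\wedge\bar\partial U\wedge\gamma\wedge\Omega_\delta^j\wedge\Omega_\psi^{n-1-j}\geq0 .
\]
It follows that
\[
\int_Zh(\Omega_\psi^N-\Omega_\delta^N)=-\sum_{j=0}^n\int_Zh\,dd^cU\wedge\Omega_\delta^j\wedge\Omega_\psi^{n-j}=\sum_{j=0}^ne_j\geq Ne_n .
\]
Letting $\delta\to0$ gives (i).

(ii) Let $\delta<\ep$ and $u=\ep^{-1}(\varphi_\delta-\varphi_\ep)\geq0$. By concavity,
\begin{align*}
\int_Z\Theta(u)\gamma\wedge\Omega_\delta^n&=-\int_Zh\,dd^c\Theta(u)\wedge\Omega_\delta^n\\
&\geq\frac1\ep\int_Zh\,\Theta'(u)(\Omega_\ep-\Omega_\delta)\wedge\Omega_\delta^n .
\end{align*}
In the limit we obtain
\[
\int_Z\Theta(u_\ep)\rho\geq\frac N\ep\int_Zh\,\Theta'(u_\ep)\,\Omega_\ep\wedge\Omega_\varphi^n .
\]
The trace of the semi-positive form $\gamma$ with respect to $\ep^{-1}\Omega_\ep$ is $\rho_\ep$, so $\gamma\leq\rho_\ep\,\ep^{-1}\Omega_\ep$. Hence $\rho\,dV\leq\rho_\ep N\ep^{-1}\Omega_\ep\wedge\Omega_\varphi^n$, and (ii) follows.
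\end{proof}

With $\psi=\varphi_\ep$ and $\Theta(x)=x$, the lemma gives
\begin{equation}\label{basic}
\int_Ph\frac{\rho}{\rho_\ep}\leq\int_Zu_\ep\rho\leq\int_Zh .
\end{equation}
On the other hand, by weak convergence and strict convexity of $x\mapsto1/x$, the lower limit of the left side is at least $\int_Ph$, and any oscillation of $\rho_\ep$ makes it larger. So \eqref{basic} is enough if $Z\setminus P$ has measure zero.

In general we have to replace $\int_Zh$ by $\int_Ph$. To this end we will remove from the right hand side $\ep\,dV$ the part carried by $Z\setminus P$, and show that the solution changes only by $o(\ep)$ on most of $P$.

\section{Potential theory of the rescaled metrics}

Consider the K\"ahler metric $g:=\ep^{-1}\Omega_\ep$ and its Laplacian $\Delta:=\tr_gdd^c$. All norms in this section refer to $g$. We have $g^N=\ep^{1-N}dV$, so $\Delta$ is symmetric with respect to $dV$, and $\Ric(g)$ is the Ricci form of the fixed volume form $dV$. Define $\sigma_\ep:=\tr_g\Omega$, that is,
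\[
\sigma_\ep\,dV=N\Omega\wedge\Omega_\ep^n .
\]
By (b) we have $\sigma_\ep\leq C$. Therefore
\begin{equation}\label{ricci}
g\geq c\,\Omega,\qquad \Ric(g)\geq-C\Omega\geq-C\sigma_\ep\,g\geq-Cg .
\end{equation}

For a bounded measurable function $k$, let $Gk$ be the solution of $-\Delta(Gk)=k$ which vanishes on $\partial Z$. The operator $G$ depends on $\ep$; it is positive and symmetric. Since $\tr_g\gamma=\rho_\ep$, we have $h=G\rho_\ep$. The central object is the smooth function
\[
w:=G1,
\]
which is positive in the interior. The aim of this section is the next statement.

\begin{proposition}\label{key}
Let $\theta_\ep:Z\to(0,1]$ be smooth functions converging to $\one_P$ in $L^1$. Then $G(1-\theta_\ep)\to0$ in measure on $P$.
\end{proposition}

\subsection{First estimates}

\begin{lemma}\label{est}
We have
\begin{equation}\label{l1}
\int_Zw\rho_\ep\leq C,\qquad\int_Zw\sigma_\ep\leq C,\qquad\int_Zh\,|dd^cw|^2\leq C .
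\end{equation}
For each $\delta>0$ there is a constant $C_\delta$, independent of $\ep$, such that
\begin{equation}\label{CY}
|\partial w|\leq C_\delta\,w\quad\text{on }\{h\geq\delta\}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry of $G$, the first integral equals $\int_Zh$.

The arithmetic-geometric inequality gives $\sigma_\ep\geq c\,\ep^{1-1/N}\geq2N\ep$ for small $\ep$. Hence $-\Delta\varphi_\ep=\sigma_\ep-N\ep\geq\sigma_\ep/2$, and $G\sigma_\ep\leq2\varphi_\ep\leq C$. This bounds the second integral, which equals $\int_ZG\sigma_\ep$.

For the third one, recall that
\[
N(N-1)(dd^cw)^2\wedge g^{N-2}=\big((\Delta w)^2-|dd^cw|^2\big)g^N .
\]
Since $h$ and $w$ vanish on $\partial Z$, we have
\begin{align*}
\int_Zh\,(dd^cw)^2\wedge g^{N-2}&=-\int_Zw\,\gamma\wedge dd^cw\wedge g^{N-2}\\
&=\int_Z\sqrt{-1}\,\partial w\wedge\bar\partial w\wedge\gamma\wedge g^{N-2}\geq0 .
\end{align*}
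As $\Delta w=-1$, we get $\int_Zh|dd^cw|^2\leq\int_Zh$. (A similar integration by parts is classical for harmonic functions on K\"ahler manifolds, cf. \cite{PLi}.)

Finally, we use the Cheng-Yau estimate \cite{CY}. If $W$ is a positive harmonic function on a relatively compact geodesic ball of radius $r$ on which $\Ric\geq-k$, then $|\nabla\log W|\leq C(r^{-1}+\sqrt k)$ at the center, where $C$ depends only on the dimension. By \eqref{ricci}, the $g$-distance from $\{h\geq\delta\}$ to $\partial Z$ is at least $c\delta$. For a suitable numerical constant $c_0>0$, the function $W(x,s)=w(x)+c_0s^2$ is harmonic on $Z\times\bR$. The estimate at the point $(x,0)$ is \eqref{CY}.
\end{proof}

\subsection{The computation}
We consider the logarithm of a function of the type used by Weinberger \cite{We}:
\[
q:=\log\big(|\partial w|^2+w\big).
\]

\begin{lemma}\label{bochner}
In the interior of $Z$ we have
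\[
\Delta q\geq-C\,\frac{1+|dd^cw|^2}{w}-C\sigma_\ep .
\]
\end{lemma}

\begin{proof}
Write $F=|\partial w|^2+w$ and $s=|\partial w|$. Let $A$ and $H$ be the norms of the tensors $(w_{ik})$ and $(w_{i\bar k})$ of second covariant derivatives, so that $H=|dd^cw|$. Since $\Delta w$ is constant, the Bochner formula and \eqref{ricci} give
\[
\Delta F\geq A^2+H^2-C\sigma_\ep s^2-1 .
\]
In normal coordinates, $F_k=\sum_i(w_{ik}w_{\bar i}+w_iw_{\bar ik})+w_k$. Thus $|\partial F|\leq s(A+B)$, where $B=H+1$.

If $s>0$, we apply the inequality $(A+B)^2\leq A^2/\lambda+B^2/(1-\lambda)$ with $\lambda=s^2/F$ and $1-\lambda=w/F$. This yields
\[
\frac{|\partial F|^2}{F^2}\leq\frac{A^2}{F}+\frac{s^2B^2}{Fw}\leq\frac{A^2}{F}+\frac{B^2}{w},
\]
and the same bound is trivial if $s=0$. In $\Delta q=\Delta F/F-|\partial F|^2/F^2$ the terms containing $A$ cancel, and we are left with
\[
\Delta q\geq-\frac{1+B^2}{w}-C\sigma_\ep .\qedhere
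\]
\end{proof}

Combining the two lemmas, we find that for each $\delta>0$
\begin{equation}\label{error}
\int_{\{h\geq\delta\}}w\,\max(-\Delta q,0)\leq C_\delta,
\end{equation}
and that
\begin{equation}\label{qbounds}
\log w\leq q\leq2\log w+C_\delta\quad\text{on }\{h\geq\delta,\ w\geq1\}.
\end{equation}

\subsection{Brownian paths}
The next lemma shows that a source placed where $w$ is very large is hardly seen from the region where $w$ is bounded. It is essential that $K$ does not depend on $\ep$.

\begin{lemma}\label{noleak}
For all $a\geq2$ and $\eta>0$ there exists $K$ such that, for all small $\ep$,
\[
\int_{\{w\leq a\}}\rho_\ep\,G\one_{\{w>K\}}\leq\eta .
\]
\end{lemma}

\begin{proof}
Let $(z_s)$ be the diffusion generated by $\Delta$, stopped at the time $\zeta$ when it reaches $\partial Z$ (see e.g. \cite{Hsu}). We have $Gk(x)=\bE_x\int_0^\zeta k(z_s)ds$, and in particular $\bE_x\zeta=w(x)<\infty$.

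We start the diffusion from the finite measure $\one_{\{w>K\}}dV$, where $K$ is to be chosen, and denote by $\bE$ the integral with respect to the resulting measure on paths. Its total mass is at most $\vol(Z)$. For $k\geq0$, the symmetry of $G$ gives
\begin{equation}\label{occ}
\bE\int_0^\zeta k(z_s)\,ds=\int_Zk\,G\one_{\{w>K\}}\leq\int_Zkw .
\end{equation}

Fix $\delta>0$ such that $\delta\vol(Z)\leq\eta/2$. For $2\leq a\leq K$, define
\[
T_a:=\inf\{s\geq0:\ w(z_s)\leq a\ \text{ or }\ h(z_s)\leq\delta\}.
\]
Let $A_a$ be the event $\{h(z_{T_a})>\delta\}$, and let $p(a)$ be its measure. On $A_a$ we have $w(z_{T_a})=a$. If $a\leq b\leq K$, then $T_b\leq T_a$ and $A_a\subset A_b$. Outside $A_b$ the two stopping times coincide. On $A_b$, the path stays in $\{h\geq\delta,\ w\geq a\}$ between the times $T_b$ and $T_a$.

We claim that
\begin{equation}\label{iter}
p(a)\leq\frac23\,p(a^4)+\frac{C_\delta}{\log a}\qquad\text{if }a^4\leq K,
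\end{equation}
with $C_\delta$ independent of $a$, $K$ and $\ep$.

Put $b=a^4$. We apply Dynkin's formula to $q$ between $T_b$ and $T_a$. By \eqref{occ}, \eqref{error} and the lower bound in \eqref{qbounds},
\begin{equation}\label{dynkin}
p(b)\log b\leq\bE\big[q(z_{T_b});A_b\big]\leq\bE\big[q(z_{T_a});A_b\big]+C_\delta .
\end{equation}
Next we use the upper bound in \eqref{qbounds}. On $A_a$ it gives $q(z_{T_a})\leq2\log a+C_\delta$. On $A_b\setminus A_a$, since $\log w\leq\log b+w/b$, it gives
\[
q(z_{T_a})\leq2\log b+2w(z_{T_a})/b+C_\delta .
\]
As $w$ is superharmonic, we have $\bE[w(z_{T_a});A_b]\leq b\,p(b)$. Inserting these bounds in \eqref{dynkin}, we obtain
\[
p(b)\log b\leq2p(a)\log a+2\big(p(b)-p(a)\big)\log b+C_\delta .
\]
Since $\log b=4\log a$, this reads $6p(a)\leq4p(b)+C_\delta/\log a$, and \eqref{iter} is proved.

Iterating \eqref{iter} $m$ times, we get
\begin{equation}\label{pa}
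p(a)\leq(2/3)^m\vol(Z)+\frac{2C_\delta}{\log a}\qquad\text{if }K\geq a^{4^m}.
\end{equation}
Now a path does not meet $\{w\leq a\}$ before the time $T_a$. By \eqref{occ}, the strong Markov property and the identity $G\rho_\ep=h$,
\begin{align*}
\int_{\{w\leq a\}}\rho_\ep\,G\one_{\{w>K\}}&\leq\bE\int_{T_a}^\zeta\rho_\ep(z_s)\,ds=\bE\,h(z_{T_a})\\
&\leq p(a)\max h+\delta\vol(Z).
\end{align*}
The left side increases with $a$, so we may assume that $a$ is as large as we wish. By \eqref{pa} we can choose $a$, then $m$, and then $K=a^{4^m}$, so that $p(a)\max h\leq\eta/2$ for all small $\ep$.
\end{proof}

\subsection{The degenerate set}
It remains to check that $w$ is large on most of $Z\setminus P$.

\begin{lemma}\label{degenerate}
For each $K$, we have $\vol(\{w\leq K\}\setminus P)\to0$ as $\ep\to0$.
\end{lemma}

\begin{proof}
The function $\rho_\ep=\tr_g\pi^*\gamma_Y$ is the energy density of the holomorphic map $\pi$. It is bounded by a constant $C_0\geq1$. The Ricci curvature of $g$ is bounded below by \eqref{ricci}, and the curvature of $\gamma_Y$ is bounded on $\pi(Z)$. Hence the Chern-Lu inequality \cite{Lu} gives $\Delta\log\rho_\ep\geq-C$ where $\rho_\ep>0$. It follows that for $0<\kappa<1/2$ the smooth function
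\[
L:=\log\frac{C_0+\kappa}{\rho_\ep+\kappa}
\]
satisfies
\[
L\geq0,\qquad\Delta L\leq C,\qquad L\rho_\ep\leq C,
\]
with $C$ independent of $\kappa$ and $\ep$. (At a zero of $\rho_\ep$, the function $L$ has a maximum.)

Given $S>0$, let $y$ solve $S^{-1}y-\Delta y=\rho_\ep$ with $y=0$ on $\partial Z$. By the maximum principle, $0\leq y\leq h$. Since $-\Delta(h-y)=S^{-1}y$, we also have
\begin{equation}\label{ylow}
y\geq h-S^{-1}(\max h)\,w .
\end{equation}
The outward normal derivative of $y$ is non-positive and $L\geq0$. Thus Green's formula gives $-\int_ZL\Delta y\geq-\int_Zy\Delta L\geq-C$, and therefore
\[
S^{-1}\int_ZLy=\int_ZL\rho_\ep+\int_ZL\Delta y\leq C .
\]

Fix $\delta>0$ and take $S=2K(\max h)/\delta$. By \eqref{ylow} we have $y\geq\delta/2$ on $\{h\geq\delta,\ w\leq K\}$. Consequently
\[
\vol\{h\geq\delta,\ w\leq K,\ \rho_\ep\leq\kappa\}\leq\frac{C(K,\delta)}{\log(1/2\kappa)} .
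\]
By \eqref{offP}, the volume of $\{\rho_\ep>\kappa\}\setminus P$ tends to zero with $\ep$. We conclude by letting $\ep\to0$, then $\kappa\to0$, and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $y_\ep=G(1-\theta_\ep)$. For each $K$ we have
\[
0\leq y_\ep\leq G\one_{\{w>K\}}+G\big((1-\theta_\ep)\one_{\{w\leq K\}}\big).
\]
Since $G$ is symmetric and $G\rho_\ep=h$, it follows that
\[
\int_Z\min(y_\ep,1)\rho_\ep\leq\int_{\{w>a\}}\rho_\ep+\int_{\{w\leq a\}}\rho_\ep\,G\one_{\{w>K\}}+\int_{\{w\leq K\}}h(1-\theta_\ep).
\]
The first term is at most $C/a$ by \eqref{l1}. The second is at most $\eta$ if $K$ is given by Lemma \ref{noleak}. For this $K$, the third term tends to zero with $\ep$, by Lemma \ref{degenerate} and the hypothesis on $\theta_\ep$. As $a$ and $\eta$ are arbitrary, the left side tends to zero.

By the Cauchy-Schwarz inequality and \eqref{basic},
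\[
\Big(\int_P\sqrt{h\rho\min(y_\ep,1)}\Big)^2\leq\int_Ph\frac{\rho}{\rho_\ep}\cdot\int_Z\min(y_\ep,1)\rho_\ep\longrightarrow0 .
\]
The function $h\rho$ is positive almost everywhere on $P$, so $y_\ep\to0$ in measure on $P$.
\end{proof}

\section{Strong convergence}

In this section we prove Theorem \ref{main}. All the forms involved are uniformly bounded, so it is enough to prove convergence in measure.

\subsection{Convergence of the densities}
Choose smooth functions $\theta_\ep$ as in Proposition \ref{key}, and put $y_\ep=G(1-\theta_\ep)$. Let $\psi_\ep$ be the smooth solution of
\[
\Omega_{\psi_\ep}^N=\ep\,\theta_\ep\,dV,\qquad\psi_\ep|_{\partial Z}=0 .
\]
We have $\psi_\ep\leq\varphi$, because $\psi_\ep\leq\varphi_\delta$ as soon as $\delta\leq\ep\min\theta_\ep$. By the arithmetic-geometric inequality,
\[
\Delta(\psi_\ep-\varphi_\ep)=\ep\big(\tr_{\Omega_\ep}\Omega_{\psi_\ep}-N\big)\geq\ep N(\theta_\ep^{1/N}-1)\geq-\ep N(1-\theta_\ep).
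\]
The maximum principle gives $\psi_\ep-\varphi_\ep\leq\ep Ny_\ep$, that is,
\[
u_\ep\leq\ep^{-1}(\varphi-\psi_\ep)+Ny_\ep .
\]

Fix $\Lambda>0$ and take $\Theta(x)=x/(1+x/\Lambda)$. This function is bounded, increasing and subadditive, and $\Theta(x)\leq x$. By the two parts of Lemma \ref{two},
\[
\int_Ph\,\Theta'(u_\ep)\frac{\rho}{\rho_\ep}\leq\int_Z\Theta(u_\ep)\rho\leq\int_Zh\,\theta_\ep+\int_P\Theta(Ny_\ep)\rho .
\]
The last term tends to zero by Proposition \ref{key}. We have obtained the required improvement of \eqref{basic}:
\begin{equation}\label{sharp}
\limsup_{\ep\to0}\int_Ph\,\Theta'(u_\ep)\frac{\rho}{\rho_\ep}\leq\int_Ph .
\end{equation}

Let $P_m=\{\rho\geq1/m\}$. On $P_m$ we have
\[
\frac{\rho}{\rho_\ep}=2-\frac{\rho_\ep}{\rho}+\frac{(\rho-\rho_\ep)^2}{\rho\rho_\ep}\geq2-\frac{\rho_\ep}{\rho}+c\,(\rho-\rho_\ep)^2,
\]
where $c$ does not depend on $m$. The right side is at most $Cm$ in absolute value. Moreover $0\leq1-\Theta'(u_\ep)\leq2u_\ep/\Lambda$, and $\int_{P_m}u_\ep\leq Cm$ by \eqref{basic}. Therefore
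\[
\int_Ph\,\Theta'(u_\ep)\frac{\rho}{\rho_\ep}\geq\int_{P_m}h\Big(2-\frac{\rho_\ep}{\rho}\Big)+c\int_{P_m}h(\rho-\rho_\ep)^2-\frac{Cm^2}{\Lambda}.
\]
By weak convergence, the first integral on the right tends to $\int_{P_m}h$. We compare with \eqref{sharp} and let $\Lambda\to\infty$, which gives
\[
c\,\limsup_{\ep\to0}\int_{P_m}h(\rho-\rho_\ep)^2\leq\int_{P\setminus P_m}h .
\]
Letting $m\to\infty$ and using \eqref{offP}, we conclude that
\begin{equation}\label{rhoconv}
\rho_\ep\to\rho\quad\text{in measure on }Z .
\end{equation}

\subsection{Convergence of the forms}
Consider first the complement of $P$. By \eqref{l1} we have
\[
\int_{Z\setminus P}\sigma_\ep\leq\frac CK+C\vol(\{w\leq K\}\setminus P).
\]
Thus Lemma \ref{degenerate} gives
\begin{equation}\label{sigmaconv}
\sigma_\ep\to0\quad\text{in }L^1(Z\setminus P).
\end{equation}
The coefficients of the positive form $\Omega_\ep^n$ are bounded by $C\sigma_\ep$. Hence $\Omega_\ep^n\to0$ in $L^1(Z\setminus P)$, and the weak limit $\Omega_\varphi^n$ vanishes almost everywhere on $Z\setminus P$. In particular, up to a null set, $P$ is the set where $\Omega_\varphi$ has rank $n$.

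On $P$, choose a measurable $\Omega$-unitary frame $\xi_0,\dots,\xi_n$ such that $\xi_0$ spans the kernel of $\Omega_\varphi$. The entry of $\Omega_\ep$ corresponding to $(\xi_0,\xi_0)$ is non-negative and tends weakly to zero, so it tends to zero in $L^1(P)$. By positivity, so do the entries corresponding to $(\xi_0,\xi_j)$.

Let $A_\ep$ and $A>0$ be the remaining $n\times n$ blocks of $\Omega_\ep$ and $\Omega_\varphi$. For a bounded function $\kappa>0$ on $P$, proportional to $\gamma(\xi_0,\bar\xi_0)$, we have
\[
\rho=\kappa\det A,\qquad\rho_\ep-\kappa\det A_\ep\to0\quad\text{in }L^1(P).
\]
By \eqref{rhoconv}, $\det A_\ep\to\det A$ in measure.

On the set where $A\geq1/m$, the matrices $B_\ep=A^{-1/2}A_\ep A^{-1/2}$ are positive and bounded. Their determinants tend to $1$ in measure, and their traces tend weakly to $n$. The non-negative functions $\tr B_\ep-n(\det B_\ep)^{1/n}$ therefore tend to zero in $L^1$. By the case of equality in the arithmetic-geometric inequality, $B_\ep$ tends to the identity in measure. As $m$ is arbitrary, $\Omega_\ep\to\Omega_\varphi$ in measure on $P$. Together with the convergence of $\Omega_\ep^n$ on $Z\setminus P$, this proves Theorem \ref{main}.\qed

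\section{Mabuchi energy along $\ep$-geodesics}

We return to $Z=X\times\Sigma$ and prove Theorem \ref{geod}. For a potential $v$ such that $\omega_v:=\omega+dd^cv\geq0$ has bounded coefficients, the Mabuchi functional is
\begin{align*}
\cM(v)={}&\int_X\log\frac{\omega_v^n}{\omega^n}\,\omega_v^n+\frac{\bar S}{n+1}\sum_{j=0}^n\int_Xv\,\omega_v^j\wedge\omega^{n-j}\\
&-\sum_{j=0}^{n-1}\int_Xv\Ric(\omega)\wedge\omega_v^j\wedge\omega^{n-1-j},
\end{align*}
where $\bar S$ is the average scalar curvature. The first term is the entropy, and the others are continuous under uniform convergence of $v$. We write $\cM_\ep(t)=\cM(v^\ep_t)$ and $\cM(t)=\cM(v_t)$. By \eqref{rhoconv},
\begin{equation}\label{ML1}
\cM_\ep\to\cM\quad\text{in }L^1(0,1).
\end{equation}

\subsection{The second variation}
Along a smooth path, Mabuchi's formula \cite{Mab} reads
\[
\frac{d^2}{dt^2}\cM=\int_X|\cD\dot v|^2\omega_v^n-\int_X\big(\ddot v-|\partial\dot v|^2\big)\big(S(\omega_v)-\bar S\big)\omega_v^n .
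\]
For the $\ep$-geodesic we have
\[
S(\omega_{\ep,t})=\tr_{\omega_{\ep,t}}\Ric(\omega)-\Delta_{\omega_{\ep,t}}f_\ep .
\]
Since $\omega^n=e^{-f_\ep}\omega_{\ep,t}^n$, an integration by parts gives $\int_X(\Delta_{\omega_{\ep,t}}f_\ep)\,\omega^n=\int_X|\partial f_\ep|^2\omega^n$. Using \eqref{epsgeo}, we obtain
\begin{equation}\label{second}
\cM_\ep''=Q_\ep+R_\ep,\qquad R_\ep(t):=\ep\int_X\big(\bar S-\tr_{\omega_{\ep,t}}\Ric(\omega)\big)\omega^n .
\end{equation}

The trace of $\omega$ along a fiber is at most its trace with respect to $\Omega_\ep$, and the eigenvalues of $\omega_{\ep,t}$ are bounded above. Hence
\[
\ep\tr_{\omega_{\ep,t}}\omega\leq C\min\big(\sigma_\ep,\ \ep/\rho_\ep\big).
\]
The right side is uniformly bounded. It tends to zero in measure on $P$ by \eqref{rhoconv}, and on $Z\setminus P$ by \eqref{sigmaconv}. Thus $|R_\ep|\leq C$, and $R_\ep\to0$ in $L^p(0,1)$. By \eqref{ML1} and \eqref{second}, $Q_\ep\to\cM''$ as distributions, and hence as measures since $Q_\ep\geq0$. This proves (3).

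\subsection{Convergence on each fiber}
The function $\cM$ is continuous on $[0,1]$, cf. \cite{BB} and \cite[Section 4.2]{CLP}. By \eqref{second}, the functions $\cM_\ep+Ct^2$ are convex. They converge in $L^1$ to $\cM+Ct^2$, and therefore at every point of $(0,1)$. They agree with it at $t=0$ and $t=1$. Convex functions which converge pointwise on a compact interval to a continuous function converge uniformly, so (2) holds.

To prove (1), take sequences $\ep_j\to0$ and $t_j\to t$, and put
\[
a_j=\omega_{\ep_j,t_j}^n/\omega^n,\qquad b_j=\omega_{t_j}^n/\omega^n .
\]
Both sequences are bounded by a constant $C$, and both converge weakly to $\omega_t^n/\omega^n$. By (2) and the continuity of $\cM$, their entropies converge to the entropy of this limit. The function $\Phi(x)=x\log x$ satisfies $\Phi''\geq1/C$ on $(0,C]$, so that
\[
\frac1{8C}\int_X(a_j-b_j)^2\omega^n\leq\int_X\Big(\frac{\Phi(a_j)+\Phi(b_j)}2-\Phi\Big(\frac{a_j+b_j}2\Big)\Big)\omega^n .
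\]
The entropy is weakly lower semi-continuous, so the upper limit of the right side is non-positive. Hence $a_j-b_j\to0$ in $L^2$, and in every $L^p$. This proves (1) and completes the proof of Theorem \ref{geod}.\qed

\subsection{Consequences and remarks}

\begin{corollary}\label{ae}
Every sequence $\ep_j\to0$ has a subsequence along which, for every $t\in[0,1]$, the volume forms $\omega_{\ep_j,t}^n$ converge to $\omega_t^n$ almost everywhere on $X$.
\end{corollary}

\begin{proof}
Choose the subsequence so that the suprema in Theorem \ref{geod}(1), with $p=1$, are summable.
\end{proof}

\begin{corollary}
Assume {\rm(a)} and {\rm(b)}. If $N=2$, or if $\Omega_\varphi$ has rank $N-1$ almost everywhere, then $\varphi_\ep\to\varphi$ in $W^{2,p}(Z)$ for all $p<\infty$.
\end{corollary}

\begin{proof}
In both cases Theorem \ref{main} shows that $\tr_\Omega dd^c(\varphi_\ep-\varphi)\to0$ in $L^p$. The function $\varphi_\ep-\varphi$ vanishes on $\partial Z$, so the Calder\'on-Zygmund estimate applies.
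\end{proof}

This covers all geodesics on Riemann surfaces and all smooth strictly pseudoconvex domains in $\bC^2$. The convergence cannot be improved to $C^2$, since the limit need not be of that class \cite{DL}.

The proof of Theorem \ref{geod}(3) does not use the convexity theorem of \cite{BB}. It therefore gives the convexity of $\cM$ in the sense of distributions by means of $\ep$-geodesics alone, as proposed in \cite[Section 5.2]{CLP}. Formula \eqref{second} also shows that $\cM$ itself is convex along $\ep$-geodesics up to an error tending to zero, without the truncation of the entropy used in \cite[Section 5]{CLP}.

Two questions are not settled here. The almost everywhere convergence in Corollary \ref{ae} is along a subsequence, and we do not know whether it holds for the whole family. For $N\geq3$, we also do not know whether $\Omega_\ep$ itself converges strongly on the set where $\Omega_\varphi$ has rank less than $N-1$.

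\end{document}
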